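\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Th}{Th}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\rs}{\restriction}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem*{thms}{Theorem}
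\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Reduced powers and the strong order hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 3$ we construct a forcing notion with the following property. The theory of a countable structure is $\NSOP_n$ if and only if it is forced that all of its ultrapowers embed, in a strong sense, into its reduced power modulo the ideal of finite sets. This gives an outside characterization of each level of Shelah's hierarchy of strong order properties.
\end{abstract}

\maketitle

A property of first-order theories is accepted as a dividing line when its definition in terms of formulas is matched by an \emph{outside} characterization, one that speaks about models and the maps between them (see \cite{Sh21}). Stability has many such characterizations. Simplicity has one that holds in a suitable forcing extension (\cite{Sh80}). Under the Generalized Continuum Hypothesis (GCH), the tree property $\SOP_2$ is equivalent to maximality in the interpretability order (\cite{DS}, \cite{SU}, \cite{MS}).

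The strong order properties $\SOP_n$, for $n\geq 3$, were introduced in \cite{Sh96} in order to classify the theories that are not simple. A theory has $\SOP_n$ if one of its formulas defines a directed graph with an infinite chain and no cycle of length $n$. These properties get strictly stronger as $n$ increases, and the problem of characterizing them from the outside goes back to \cite{Sh96} (see also the introduction to \cite{DS}). At the lowest levels there are well-known implications in one direction. The property $\SOP_3$ implies maximality in Keisler's order (\cite{Sh96}) and in its analog for reduced powers (\cite{Sh1064}). The property $\SOP_4$ implies, under appropriate cardinal arithmetic, that there are no universal models (\cite{Sh96}). We know of no earlier outside characterization of $\SOP_n$ for any $n\geq 4$.

We will show that a single test problem characterizes every level. Suppose that $M$ is a countable structure and $N\equiv M$. A \emph{Fr\'echet embedding} of $N$ into the reduced power $\prod_{\Fin}M$ is a map $e\colon N\to M^\omega$ such that for all formulas $\varphi$ and all $a_1,\dots,a_l$ in $N$,
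\[
N\models\varphi(a_1,\dots,a_l)\quad\Longrightarrow\quad(\forall^\infty j)\ M\models\varphi(e(a_1)(j),\dots,e(a_l)(j)).
\]
In other words, $e$ induces an elementary embedding into every nonprincipal ultrapower $\prod_\cU M$ at once.\footnote{If the language has a relation symbol for every formula, then this is just an embedding of $N$ into $\prod_{\Fin}M$ in the usual sense.} The test problem asks whether every model of the theory of $M$ of cardinality at most $\fc=2^{\aleph_0}$ has such an embedding.

Under the Continuum Hypothesis (CH) the answer is positive for every~$M$ (Lemma~\ref{L.basic}), so the problem can tell theories apart only in other models of set theory. For particular classes of structures it has a long history. Laver (\cite{La}) proved that, consistently with the failure of CH, every linear order of cardinality $\fc$ embeds into $(\omega^\omega,<^*)$. Baumgartner, Frankiewicz, and Zbierski (\cite{BFZ}) did the same for Boolean algebras and $\cP(\omega)/\Fin$. In the opposite direction, Kunen (\cite{Ku68}) proved that in Cohen's model no Borel ordering has a chain of length $\omega_2$. Farah (\cite{Fa}) and Farah and Shelah (\cite{FS}) used forcings that embed a given partial order into a reduced product without adding long chains, and obtained models in which ultrapowers with the order property do not embed into reduced products. De Bondt, Farah, and Vignati (\cite{DFV}) proved that stability is the dividing line for the saturation of reduced products. None of these results distinguishes between the properties $\SOP_n$.

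\begin{theorem}\label{T.A}
For every $n\geq 3$ there is a forcing notion $\bbS_n$ such that for every countable structure $M$ in a countable language the following are equivalent.
\begin{enumerate}
\item\label{A.1} The theory of $M$ does not have $\SOP_n$.
\item\label{A.2} $\bbS_n$ forces that every $N\equiv M$ of cardinality at most $\fc$ has a Fr\'echet embedding into $\prod_{\Fin}M$.
\item\label{A.3} $\bbS_n$ forces that for every ultrafilter $\cU$ on $\omega$ the ultrapower $\prod_\cU M$ has a Fr\'echet embedding into $\prod_{\Fin}M$.
\end{enumerate}
\end{theorem}

No large cardinals are needed, and if GCH holds then $\bbS_n$ can be taken to be ccc. Theorem~\ref{T.A} follows from a more precise result. Its first part extends the theorems of \cite{La} and \cite{BFZ} to arbitrary $\NSOP_n$ theories. The main point is that this can be done while keeping a version of Kunen's theorem.

\begin{theorem}\label{T.B}
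Suppose that $n\geq 3$, $\kappa=\beth_{\omega_1}$, and $\lambda=\lambda^{<\lambda}>\kappa$. There is a ccc forcing notion which forces $\fc=\lambda$ and both of the following.
\begin{enumerate}
\item\label{B.1} If $M$ is a countable structure from the ground model whose theory is $\NSOP_n$, then every $N\equiv M$ of cardinality at most $\fc$ has a Fr\'echet embedding into $\prod_{\Fin}M$.
\item\label{B.2} If $R$ is a binary relation on $\omega$ with no $n$-cycle, then there are no $f_\alpha\in\omega^\omega$, for $\alpha<\kappa$, such that $(\forall^\infty j)\,R(f_\alpha(j),f_\beta(j))$ for all $\alpha<\beta<\kappa$.
\end{enumerate}
\end{theorem}

The case $n=3$ already has consequences that can be stated without any model theory.

\begin{corollary}\label{C.C}
It is relatively consistent with ZFC that every graph of cardinality $\fc$ is an induced subgraph of the reduced power of the countable random graph, while some triangle-free graph of cardinality less than $\fc$ has no homomorphism into the reduced power of any countable triangle-free graph.
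\end{corollary}

Kunen ruled out long chains in Cohen's model by showing that a long well-ordering does not belong to the $\sigma$-algebra generated by rectangles. In our model long chains are absent although this obstruction is not present.

\begin{corollary}\label{C.D}
It is relatively consistent with ZFC that every subset of $\bbR^2$ belongs to the $\sigma$-algebra generated by the sets $A\times B$, for arbitrary $A,B\subseteq\bbR$, while the ordinal $\fc$ embeds into neither $(\omega^\omega,<^*)$ nor $\cP(\omega)/\Fin$.
\end{corollary}

\subsection*{Notation}
Countable structures are infinite and have countable languages. The quantifier $\forall^\infty$ means `for all but finitely many', and $f<^*g$ means $(\forall^\infty j)\,f(j)<g(j)$. In forcing, $q\leq p$ means that $q$ is the stronger condition. The integer $n\geq 3$ is fixed throughout. For $i\in\bbZ/n$, an \emph{$i$-pair} is a pair of integers $(a,b)$ such that $0\leq a<b$, $a\equiv i$, and $b\equiv i+1$ modulo $n$.

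\subsection*{Rough outline}
All the model theory is in \S\ref{S.SOP}. In \S\ref{S.iteration} we define the forcing, by the method of \cite{La} and \cite{BFZ}, and prove Theorem~\ref{T.B}\,\eqref{B.1}. Part \eqref{B.2} is proved in \S\ref{S.necklaces}. There we arrange $n$ conditions in a circle and strengthen them one at a time. The absence of $\SOP_n$ is what allows the circle to be closed up again after each step. The remaining statements are deduced in \S\ref{S.proofs}, and \S\ref{S.concluding} contains remarks and questions.

\section{The strong order properties}\label{S.SOP}

A \emph{chain} for a binary relation $R$ is a sequence $(c_\alpha)$, indexed by an ordinal, such that $R(c_\alpha,c_\beta)$ whenever $\alpha<\beta$. An \emph{$n$-cycle} is a sequence $(c_i)_{i\in\bbZ/n}$ such that $R(c_i,c_{i+1})$ for all $i$. Repetitions are allowed in both.

\begin{definition}[\cite{Sh96}]
A complete theory $T$, possibly many-sorted, has $\SOP_n$ if some formula $\varphi(\bar x,\bar y)$ defines, in some model of $T$, a relation that has an infinite chain and no $n$-cycle.\footnote{It makes no difference if one forbids all cycles of length at most $n$: replace $\varphi$ with the formula asserting that there are $\varphi$-walks from $\bar x$ to $\bar y$ of each of the lengths $1,\dots,n$.} Otherwise $T$ is $\NSOP_n$.
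\end{definition}

The \emph{disjoint union} of a family of structures is the many-sorted structure that has the given structures as its sorts, with no relations between distinct sorts.

\begin{lemma}\label{L.union}
A disjoint union of structures with $\NSOP_n$ theories has an $\NSOP_n$ theory.
\end{lemma}

\begin{proof}
By induction on complexity, every formula is equivalent to a finite disjunction of conjunctions of one-sorted formulas. If it has an infinite chain then, by Ramsey's theorem, so does one of the disjuncts. Write this disjunct as a conjunction with one conjunct for each of the sorts involved. Each conjunct has an infinite chain, and hence an $n$-cycle. These cycles, taken side by side, form an $n$-cycle for the original formula.
\end{proof}

The next lemma is the form in which $\NSOP_n$ will be used.

\begin{lemma}\label{L.cycle}
Suppose that $T$ is $\NSOP_n$, that $\bar u_i$ for $i\in\bbZ/n$ are disjoint tuples of variables, and that $\psi_i(\bar u_i,\bar u_{i+1})$ are formulas. Let
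\[
\theta(\bar u_0,\bar u_1):=\exists\bar u_2\cdots\exists\bar u_{n-1}\bigwedge_{i\in\bbZ/n}\psi_i(\bar u_i,\bar u_{i+1}).
\]
There is $K<\omega$ with the following property. Suppose that tuples $\bar c_a$, for $a<K$, in a model of $T$ satisfy $\psi_i(\bar c_a,\bar c_b)$ for every $i$ and every $i$-pair $(a,b)$ with $b<K$. Then $\theta(\bar c_a,\bar c_b)$ holds for some $0$-pair $(a,b)$ with $b<K$.
\end{lemma}

\begin{proof}
Let $\psi_0':=\psi_0\wedge\neg\theta$, and let $\psi_i':=\psi_i$ for $i\neq0$. If there is no such $K$, then by compactness there are $\bar c_a$, for $a<\omega$, such that $\psi_i'(\bar c_a,\bar c_b)$ holds for every $i$-pair $(a,b)$. The tuples $(\bar c_{nl},\dots,\bar c_{nl+n-1})$, for $l<\omega$, form a chain for the formula
\[
\Psi(\bar v_0,\dots,\bar v_{n-1};\bar w_0,\dots,\bar w_{n-1}):=\bigwedge_{i\in\bbZ/n}\psi_i'(\bar v_i,\bar w_{i+1}).
\]
Hence $\Psi$ has an $n$-cycle $(\bar d^{\,l}_0,\dots,\bar d^{\,l}_{n-1})$, for $l\in\bbZ/n$. Its diagonal satisfies $\psi_i'(\bar d^{\,i}_i,\bar d^{\,i+1}_{i+1})$ for all $i$. This gives both $\theta(\bar d^{\,0}_0,\bar d^{\,1}_1)$ and its negation, a contradiction.
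\end{proof}

We also record two standard facts. The first one is not needed in the proofs, but it explains why forcing appears in Theorem~\ref{T.A}.

\begin{lemma}\label{L.basic}
Suppose that $M$ is a countable structure.
\begin{enumerate}
\item\label{basic.1} Every $N\equiv M$ of cardinality at most $\aleph_1$ has a Fr\'echet embedding into $\prod_{\Fin}M$.
\item\label{basic.2} If $\varphi(\bar x,\bar y)$ has an infinite chain in some $N\equiv M$, then it has a chain of length $\fc$ in $\prod_\cU M$ for some nonprincipal ultrafilter $\cU$ on $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{basic.1} It suffices to extend a map $e$, defined on a countable set $A\subseteq N$ and satisfying the required implications there, to one more point $b$. List the type of $b$ over $A$ as $\varphi_l(y,\bar a_l)$, for $l<\omega$. Choose $k_0<k_1<\cdots$ so that for all $j\geq k_l$ the formula $\bigwedge_{m\leq l}\varphi_m(y,e(\bar a_m)(j))$ has a solution in $M$. For $k_l\leq j<k_{l+1}$ let $e(b)(j)$ be such a solution.

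\eqref{basic.2} Fix an independent family of functions $g_\alpha\colon\omega\to M^{|\bar x|}$, for $\alpha<\fc$. That is, any finitely many of them take any prescribed values simultaneously at infinitely many points. Since $M$ has arbitrarily long finite chains for $\varphi$, any finitely many of the sets $\{j\mid M\models\varphi(g_\alpha(j),g_\beta(j))\}$, for $\alpha<\beta$, have infinite intersection. Let $\cU$ be a nonprincipal ultrafilter that contains all of these sets.
\end{proof}

\section{Embedding all types into a reduced power}\label{S.iteration}

In this section and the next, $\kappa$ and $\lambda$ are as in Theorem~\ref{T.B}. We use the standard facts about finite support iterations from \cite{Ku}.

Let $\bM$ be the disjoint union of a family that contains one structure with universe $\omega$ from each isomorphism type\footnote{We identify languages that differ only in the names of their symbols.} of countable structures with $\NSOP_n$ theory. By Lemma~\ref{L.union}, the theory $\bT$ of $\bM$ is $\NSOP_n$. The structure $\bM$ belongs to the ground model and will not be reinterpreted in forcing extensions. It has at most $\fc$ sorts, and we code its sorts, its symbols, and the bound variables of its formulas by subsets of $\omega$.

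For each $\xi<\lambda$ fix a variable $x_\xi$, in such a way that every sort has $\lambda$ many of them. If $h$ is a function from a set of ordinals into $\omega$, then $\bM\models\varphi[h]$ means that $\varphi$ holds when each free variable $x_\xi$ is given the value $h(\xi)$ in its sort. A \emph{complete type on} $X\subseteq\lambda$ is a maximal set of formulas, with free variables among $x_\xi$ for $\xi\in X$, that is consistent with $\bT$.

\subsection{The iteration}
We define a finite support iteration $(\bbP_\xi,\dot\bbQ_\xi)_{\xi<\lambda}$ with limit $\bbP$. Its conditions are finite partial functions. In the extension by $\bbP_\xi$ we will have a complete type $t_{<\xi}$ on $\xi$ and functions $e_\eta\in\omega^\omega$, for $\eta<\xi$. Writing $e^j$ for the assignment $\eta\mapsto e_\eta(j)$, they will satisfy
\begin{equation}\label{Eq.eventually}
(\forall\varphi\in t_{<\xi})(\forall^\infty j)\ \bM\models\varphi[e^j].
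\end{equation}
We start with $t_{<0}:=\bT$ and take unions at limit stages.

At stage $\xi$ we choose a $\bbP_\xi$-name for a complete type $t_\xi\supseteq t_{<\xi}$ on $\xi+1$, as specified below, and let $t_{<\xi+1}:=t_\xi$. The conditions of $\bbQ_\xi$ are the pairs $(s,\varphi)$ such that $s\in\omega^{<\omega}$, $\varphi\in t_\xi$, and
\[
\bM\models(\exists x_\xi\,\varphi)[e^j]\quad\text{for all }j\geq|s|.
\]
We let $(s',\varphi')\leq(s,\varphi)$ if $s'\supseteq s$, $\bT\vdash\varphi'\to\varphi$, and
\[
\bM\models\varphi[e^j\cup\{(\xi,s'(j))\}]\quad\text{whenever }|s|\leq j<|s'|.
\]
Let $e_\xi$ be the union of the first coordinates of the conditions in the generic filter.

Suppose that $(s,\varphi)\in\bbQ_\xi$ and $\psi\in t_\xi$. By choosing witnesses we can extend $(s,\varphi)$ to a condition $(s',\varphi)$ with $s'$ as long as we wish. Since $\exists x_\xi(\varphi\wedge\psi)$ belongs to $t_{<\xi}$, \eqref{Eq.eventually} implies that $(s',\varphi\wedge\psi)$ is a condition if $s'$ is long enough. Also, $(s,\varphi)$ forces that $\bM\models\varphi[e^j]$ for all $j\geq|s|$. Therefore $e_\xi\in\omega^\omega$ and \eqref{Eq.eventually} holds at $\xi+1$.

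Let $t:=\bigcup_{\xi<\lambda}t_\xi$. The following three lemmas do not depend on how the types $t_\xi$ are chosen.

\subsection{Plain conditions}

\begin{definition}
A condition $p\in\bbP$ with domain $F_p$ is \emph{plain of length $k$} if for every $\xi\in F_p$ its value $p(\xi)$ is the check name of a pair $(s^p_\xi,\varphi^p_\xi)$ such that $|s^p_\xi|=k$ and the indices of all free variables of $\varphi^p_\xi$ belong to $F_p$. The elements of $F_p$ are the \emph{points} of $p$, and $s^p_\xi$ is the \emph{stem} of $p$ at $\xi$. We write $\varphi^p:=\bigwedge_{\xi\in F_p}\varphi^p_\xi$.

Two plain conditions \emph{agree} if they have the same length and the same stem at each of their common points.
\end{definition}

A plain condition $p$ forces that $\varphi^p\in t$ and that $s^p_\xi\subseteq e_\xi$ for all $\xi\in F_p$.

\begin{lemma}\label{L.dense}
For all $\xi\leq\lambda$, $p\in\bbP_\xi$, finite $F\subseteq\xi$, and $k<\omega$, there is a plain $q\leq p$ in $\bbP_\xi$ of length at least $k$ such that $F\subseteq F_q$.
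\end{lemma}

\begin{proof}
The proof is by induction on $\xi$. The empty condition is plain of every length, and limit steps are immediate because supports are finite.

Suppose that $\xi=\eta+1$. We may assume that $\eta$ is in the domain of $p$. Extend $p\rs\eta$ to decide the value $(s,\varphi)$ of $p(\eta)$. By the inductive hypothesis, extend it further to a plain $r\in\bbP_\eta$ of length $l\geq\max(k,|s|)$ whose points include $F\cap\eta$ and the indices of the free variables of $\exists x_\eta\varphi$. For $|s|\leq j<l$, the condition $r$ decides $e^j$ on $F_r$ and forces that $e^j$ satisfies $\exists x_\eta\varphi$. Let $s'\supseteq s$ be a sequence of length $l$ whose new entries are witnesses for this. Then $q:=r\cup\{(\eta,(s',\varphi))\}$ is as required.
\end{proof}

\begin{lemma}\label{L.fill}
Suppose that $p$ is plain of length $k$, that $F\supseteq F_p$ is finite, and that $k'\geq k$. Suppose that $s_\xi\in\omega^{k'}$, for $\xi\in F$, satisfy $s_\xi\supseteq s^p_\xi$ for $\xi\in F_p$, and that the assignment $\xi\mapsto s_\xi(j)$ satisfies $\varphi^p$ whenever $k\leq j<k'$. Let $q(\xi):=(s_\xi,\varphi^p_\xi)$ for $\xi\in F_p$ and $q(\xi):=(s_\xi,x_\xi=x_\xi)$ for $\xi\in F\setminus F_p$. Then $q$ is a plain condition and $q\leq p$.
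\end{lemma}

\begin{proof}
We check by induction that $q\rs\xi$ is a condition below $p\rs\xi$. The step at a point of $F\setminus F_p$ is trivial, so suppose that $\xi\in F_p$. Since $q\rs\xi$ forces $p(\xi)\in\bbQ_\xi$ and $k'\geq k$, it forces $q(\xi)\in\bbQ_\xi$. Since it forces $s_\eta\subseteq e_\eta$ for $\eta\in F\cap\xi$, it forces $q(\xi)\leq p(\xi)$.
\end{proof}

Conditions that agree are compatible, and their common extension can make further promises at no cost.

\begin{lemma}\label{L.amalgam}
Suppose that $P$ is a finite set of pairwise agreeing plain conditions of length $k$. Let $\Psi$ be a finite set of formulas whose free variables are indexed by points of these conditions. Then there is a common extension of the conditions in $P$ which forces that $\bM\models\psi[e^j]$ for all $\psi\in\Psi\cap t$ and all $j\geq k$.
\end{lemma}

\begin{proof}
Let $\xi_0<\dots<\xi_l$ be the points of the conditions in $P$, and let $s_m$ be their common stem at $\xi_m$. Let $\Phi_m:=\{\varphi^p_{\xi_m}\mid p\in P,\ \xi_m\in F_p\}$. By downward recursion define finite sets of formulas
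\[
\Psi_l:=\Phi_l\cup\Psi,\qquad
\Psi_{m-1}:=\Phi_{m-1}\cup\Bigl\{\exists x_{\xi_m}\bigwedge\Gamma\ \Bigm|\ \Gamma\subseteq\Psi_m\Bigr\}.
\]
The free variables of the formulas in $\Psi_m$ are among $x_{\xi_0},\dots,x_{\xi_m}$. Let $q(\xi_m)$ be a name for the pair $(s_m,\chi_m)$, where $\chi_m:=\bigwedge(\Psi_m\cap t_{\xi_m})$.

We check by induction on $m$ that $q$ is a condition below each $p\in P$. The sentence $\exists x_{\xi_0}\chi_0$ belongs to $\bT$. For $m>0$, the formula $\exists x_{\xi_m}\chi_m$ belongs to $\Psi_{m-1}\cap t_{\xi_{m-1}}$, so $q\rs\xi_m$ forces that $e^j$ satisfies it for all $j\geq k$. In both cases $q\rs\xi_m$ forces $q(\xi_m)\in\bbQ_{\xi_m}$. If $\xi_m\in F_p$, then $q\rs\xi_m\leq p\rs\xi_m$ forces $\varphi^p_{\xi_m}\in t_{\xi_m}$. This formula is then a conjunct of $\chi_m$, and so $q(\xi_m)\leq p(\xi_m)$.

Finally, $q$ forces that $e^j$ satisfies $\chi_l$ for all $j\geq k$.
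\end{proof}

\subsection{The choice of types}
By Lemma~\ref{L.dense}, Lemma~\ref{L.amalgam}, and the $\Delta$-system lemma, each $\bbP_\zeta$ is ccc. For $\zeta<\lambda$ it has a dense subset of cardinality less than $\lambda$. Since $\lambda^{<\lambda}=\lambda$, there are at most $\lambda$ nice $\bbP_\zeta$-names for sets $\Sigma(y)$ of formulas in the variables $x_\eta$, for $\eta<\zeta$, and one further variable $y$. If such a set is consistent with $t_{<\zeta}$, then it is consistent with every later $t_{<\xi}$, because $t_{<\zeta}$ is complete.

By the usual bookkeeping we can therefore choose the types so that the following holds.
\begin{enumerate}
\item[$(*)$] For every $\zeta<\lambda$ and every such name $\dot\Sigma(y)$ there is $\xi\geq\zeta$, with $x_\xi$ of the same sort as $y$, such that it is forced that $\dot\Sigma(x_\xi)\subseteq t_\xi$ if $\dot\Sigma(y)$ is consistent with $t_{<\zeta}$.
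\end{enumerate}
This completes the definition of $\bbP$.

\begin{prop}\label{P.universal}
The forcing $\bbP$ is ccc, and it forces $\fc=\lambda$ and statement \eqref{B.1} of Theorem~\ref{T.B}.
\end{prop}

\begin{proof}
We may assume that $M$ is one of the sorts of $\bM$. In the extension, fix $N\equiv M$ of cardinality at most $\lambda$, and well-order it in type $|N|$. By recursion we choose ordinals $\xi(a)$, for $a\in N$, such that $x_{\xi(a)}$ has sort $M$ and
\[
N\models\varphi(a_1,\dots,a_l)\quad\Longrightarrow\quad\varphi(x_{\xi(a_1)},\dots,x_{\xi(a_l)})\in t.
\]
Suppose that $\xi(a)$ has been chosen for all $a$ that precede $b$. Transfer the type of $b$ over its predecessors to a set $\Sigma(y)$ of formulas in $y$ and the variables $x_{\xi(a)}$. By the inductive hypothesis, $\Sigma(y)$ is consistent with $t$. It has cardinality less than $\lambda$. Since $\bbP$ is ccc and $\lambda$ is regular, it belongs to the extension by some $\bbP_\zeta$ with $\zeta<\lambda$, and we can take $\zeta$ above all the indices involved. Now $(*)$ provides $\xi(b)$.

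By \eqref{Eq.eventually}, the map $a\mapsto e_{\xi(a)}$ is a Fr\'echet embedding. Applying this to a set of cardinality $\lambda$ with no structure gives $\fc\geq\lambda$. Counting nice names gives $\fc\leq\lambda$.
\end{proof}

\section{Necklaces}\label{S.necklaces}

This section is devoted to the proof of the following.

\begin{prop}\label{P.chains}
The forcing $\bbP$ forces statement \eqref{B.2} of Theorem~\ref{T.B}.
\end{prop}

Suppose otherwise. Fix a nonempty plain condition $p^*$ and names $\dot R$ and $\dot f_\alpha$, for $\alpha<\kappa$, which $p^*$ forces to be a counterexample. As in the isomorphism of names argument of \cite{Ku68}, we want to move conditions around by symmetries. The iteration need not have any, so we pass to a model in which it does.

\subsection{Symmetries}
We use the following form of Morley's theorem (\cite{Mo}; see the proof of \cite[Theorem~7.2.2]{CK}).

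\begin{thms}[Morley]
Suppose that $\fA$ is a structure in a countable language, that $\fA$ has definable Skolem functions and omits a given type, and that $X$ is a definable linearly ordered subset of $\fA$ of cardinality at least $\beth_{\omega_1}$. Then some $\fB\equiv\fA$ omits the same type and is the Skolem hull of an increasing sequence of order indiscernibles in $X^{\fB}$ indexed by the rationals.
\end{thms}

Let $\fA$ be the structure $(H(\chi),\in)$, for a large regular $\chi$, expanded by a well-ordering and by constants for $\kappa$, $\bM$, the iteration with its associated names, $p^*$, $\dot R$, and $(\dot f_\alpha)_{\alpha<\kappa}$. Apply the theorem with $X=\kappa$ and the type of a nonstandard natural number. We obtain $\fB\equiv\fA$ whose natural numbers are standard and which is generated by indiscernible ordinals $\alpha_r<\kappa$, for $r\in\bbQ$.

For the rest of this section, ordinals, formulas, conditions, and forcing are understood in the sense of $\fB$. Its finite sets are really finite, and the lemmas of \S\ref{S.SOP} and \S\ref{S.iteration} are true in it.

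Every order automorphism $g$ of $\bbQ$ induces an automorphism of $\fB$, also denoted $g$, which sends $\alpha_r$ to $\alpha_{g(r)}$. It fixes the constants and all natural numbers. It therefore fixes all subsets of $\omega$, and in particular the sorts and symbols of $\bM$. Consequently, if $p$ is plain then $gp$ is plain of the same length, its points are $g\xi$ for $\xi\in F_p$, and its stem at $g\xi$ is $s^p_\xi$. Moreover $x_{g\xi}$ has the same sort as $x_\xi$, and $\varphi^{gp}$ is obtained from $\varphi^p$ by replacing each $x_\xi$ with $x_{g\xi}$.

A finite set $S\subseteq\bbQ$ \emph{supports} $z\in\fB$ if every $g$ that fixes $S$ pointwise fixes~$z$. Every $z$ has a finite support. The intersection of two supports of $z$ is a support of $z$, exactly as in the ordered Mostowski model (\cite[Chapter~4]{Je}). Hence $z$ has a least support, $\supp(z)$. We have $\supp(gz)=g[\supp(z)]$, and $gz$ depends only on the restriction of $g$ to $\supp(z)$. Each point $\xi$ of a plain condition $p$ is definable from $p$, so $\supp(\xi)\subseteq\supp(p)$.

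For an integer $a$ let
\[
I_a:=\{r\in\bbQ\mid a<r<a+1\}\qquad\text{and}\qquad\gamma_a:=\alpha_{a+1/2}.
\]
Let $\sigma$ be the automorphism $r\mapsto r+1$. Suppose that $p$ is a plain condition with $\supp(p)\subseteq I_0\cup I_1$. For integers $a<b$, let $p[a,b]$ be the image of $p$ under an automorphism that translates $I_0$ onto $I_a$ and $I_1$ onto $I_b$. A point of $p$ is called \emph{fixed} if its support is empty. It is called \emph{left} if its support is a nonempty subset of $I_0$, \emph{right} if its support is a nonempty subset of $I_1$, and \emph{mixed} otherwise.

\subsection{Necklaces and their extensions}

\begin{definition}
A \emph{necklace} is a sequence $(p_i)_{i\in\bbZ/n}$ of plain conditions below $p^*$, all of the same length and with supports included in $I_0\cup I_1$, such that the following hold for all $i$ and $l$.
\begin{enumerate}
\item[(N1)] The conditions $p_i$ and $p_l$ have the same stem at every fixed point that they have in common.
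\item[(N2)] If $\xi$ is a left point of $p_i$ and $\sigma\xi$ is a right point of $p_{i-1}$, then $s^{p_i}_\xi=s^{p_{i-1}}_{\sigma\xi}$.
\end{enumerate}
\end{definition}

A necklace can be unrolled along the line.

\begin{lemma}\label{L.unroll}
If $(p_i)$ is a necklace, then the conditions $p_i[a,b]$, where $i\in\bbZ/n$ and $(a,b)$ is an $i$-pair, pairwise agree.
\end{lemma}

\begin{proof}
Let $\xi$ be a common point of $p_i[a,b]$ and $p_l[a',b']$. Its support is included in both $I_a\cup I_b$ and $I_{a'}\cup I_{b'}$. If the support is empty, then (N1) applies. If it meets two of the intervals, then $(a,b)=(a',b')$ and the two conditions are equal.

The remaining case is that the support is a nonempty subset of a single interval $I_c$. If $c=a=a'$ or $c=b=b'$, then $i=l$ and in both conditions $\xi$ comes from the same point of $p_i$. If $c=a=b'$, then $l=i-1$ and (N2) applies to the point $\sigma^{-c}\xi$. The case $c=a'=b$ is symmetric.
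\end{proof}

The next lemma is the only place where we use the fact that $\bT$ is $\NSOP_n$.

\begin{lemma}\label{L.extend}
Suppose that $D\in\fB$ has empty support and assigns to each pair $\alpha<\beta<\kappa$ an open set $D(\alpha,\beta)\subseteq\bbP$ that is dense below $p^*$. For every necklace $(p_i)$ and every $i^*\in\bbZ/n$ there is a necklace $(p_i')$ such that $p_i'\leq p_i$ for all $i$ and $p'_{i^*}\in D(\gamma_0,\gamma_1)$.
\end{lemma}

\begin{proof}
A cyclic shift of a necklace is a necklace, so we may assume that $i^*=0$. Let $k$ be the length of the conditions $p_i$. By Lemma~\ref{L.fill} we can add points to them, with the stems dictated by (N1) and (N2). We may therefore assume that all $p_i$ have the same fixed points, and that the right points of $p_{i-1}$ are exactly the images under $\sigma$ of the left points of $p_i$. Fix a finite $S\subseteq I_0$ such that $1/2\in S$ and $S\cup\sigma[S]$ supports every $p_i$.

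Let $\bar z_i$ list the fixed points, in an order that does not depend on $i$, followed by the left points of $p_i$. The points of $p_i$ are then the entries of $\bar z_i$, the entries of $\sigma\bar z_{i+1}$, and the mixed points. For a tuple of ordinals $\bar z$, write $x_{\bar z}$ for the corresponding tuple of variables. Let $\bar u_i$ be a tuple of new variables of the same sorts as $x_{\bar z_i}$. Define $\psi_i(\bar u_i,\bar u_{i+1})$ to be the conjunction of the following two assertions.
\begin{enumerate}
\item[(a)] The entries of $\bar u_i$ and $\bar u_{i+1}$ that correspond to the same fixed point are equal.
\item[(b)] There are values for the variables indexed by the mixed points of $p_i$ that satisfy $\varphi^{p_i}$, when $x_{\bar z_i}$ is replaced with $\bar u_i$ and $x_{\sigma\bar z_{i+1}}$ is replaced with $\bar u_{i+1}$.
\end{enumerate}
For every $i$-pair $(a,b)$ we then have
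\begin{equation}\label{Eq.forces}
p_i[a,b]\Vdash\psi_i(x_{\sigma^a\bar z_i},x_{\sigma^b\bar z_{i+1}})\in t.
\end{equation}
Let $\theta$ and $K$ be as given by Lemma~\ref{L.cycle} for the theory $\bT$ and these formulas.

\smallskip
\emph{Step 1: strengthening $p_0$.}
For a $0$-pair $(a,b)$ write $\theta_{ab}$ for the formula $\theta(x_{\sigma^a\bar z_0},x_{\sigma^b\bar z_1})$. Let $P$ be the set of all $p_i[a,b]$, where $i\in\bbZ/n$ and $(a,b)$ is an $i$-pair with $b<K$. By Lemma~\ref{L.unroll} and Lemma~\ref{L.amalgam}, the conditions in $P$ have a common extension $r$ which forces, for every $0$-pair $(a,b)$ with $b<K$,
\begin{equation}\label{Eq.promise}
\theta_{ab}\in t\quad\Longrightarrow\quad\bM\models\theta_{ab}[e^j]\text{ for all }j\geq k.
\end{equation}
By \eqref{Eq.forces} and the choice of $K$, the condition $r$ also forces that $\theta_{ab}\in t$ for at least one such pair. By Lemma~\ref{L.dense} we can find such a pair $(a,b)$ and a plain $q\leq r$, of some length $k'\geq k$, such that $q$ forces $\theta_{ab}\in t$, $q\in D(\gamma_a,\gamma_b)$, and every point of $p_0[a,b]$ is a point of $q$. By \eqref{Eq.promise}, for $k\leq j<k'$ the $j$-th entries of the stems of $q$ satisfy $\theta_{ab}$.

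The set $\supp(q)$ is finite, and $I_0\cup I_1$ is a dense linear order without endpoints. Hence there is an automorphism $g$ of $\bbQ$ such that $g[\supp(q)]\subseteq I_0\cup I_1$ and
\[
g(a+v)=v\quad\text{and}\quad g(b+v)=1+v\qquad\text{for all }v\in S.
\]
It sends $p_0[a,b]$ to $p_0$, $\gamma_a$ to $\gamma_0$, and $\gamma_b$ to $\gamma_1$. Let $p_0':=gq$. Then $p_0'\leq p_0$, $p_0'\in D(\gamma_0,\gamma_1)$, and $\supp(p_0')\subseteq I_0\cup I_1$.

For $k\leq j<k'$, let $\bar c^{\,j}_0$ and $\bar c^{\,j}_1$ list the $j$-th entries of the stems of $p_0'$ at $\bar z_0$ and at $\sigma\bar z_1$, respectively. Then $\bM\models\theta(\bar c^{\,j}_0,\bar c^{\,j}_1)$.

\smallskip
\emph{Step 2: closing the circle.}
By the definition of $\theta$, for $k\leq j<k'$ there are tuples $\bar c^{\,j}_2,\dots,\bar c^{\,j}_{n-1}$ such that
\[
\bM\models\psi_i(\bar c^{\,j}_i,\bar c^{\,j}_{i+1})\quad\text{for all }i\in\bbZ/n.
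\]
For $i\neq0$, lengthen the stems of $p_i$ to length $k'$ as follows. The $j$-th entries at $\bar z_i$ are $\bar c^{\,j}_i$, and the $j$-th entries at $\sigma\bar z_{i+1}$ are $\bar c^{\,j}_{i+1}$. By (a), these two prescriptions coincide at the fixed points. The $j$-th entries at the mixed points are witnesses for (b).

By Lemma~\ref{L.fill} this defines a plain $p_i'\leq p_i$ with the same points as $p_i$. It is definable from $p_i$ and finitely many natural numbers, so its support is included in $I_0\cup I_1$.

It remains to verify (N1) and (N2) for $(p_i')$. Every nontrivial instance compares two distinct members of the sequence. At least one of them is not $p_0'$ and has no new points. The instance therefore concerns only points that were compared in the original necklace. Below $k$ the stems in question coincide because $(p_i)$ is a necklace. For $k\leq j<k'$ their $j$-th entries coincide by (a) in the case of (N1), and because they are read off the same tuple $\bar c^{\,j}_i$ in the case of (N2).
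\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.chains}]
The condition $p^*$ has empty support, so the sequence with constant value $p^*$ is a necklace. For $\alpha<\beta<\kappa$, let $D(\alpha,\beta)$ be the set of conditions $p$ such that for some $m<\omega$,
\[
p\Vdash(\forall j\geq m)\,\dot R(\dot f_\alpha(j),\dot f_\beta(j)).
\]
This set is open, and it is dense below $p^*$. Apply Lemma~\ref{L.extend} once for each $i^*\in\bbZ/n$. We obtain a necklace $(p_i)$ and a single $m<\omega$ such that
\begin{equation}\label{Eq.edges}
p_i\Vdash\dot R(\dot f_{\gamma_0}(m),\dot f_{\gamma_1}(m))\quad\text{for all }i.
\end{equation}
Apply the lemma once more, with $i^*=0$ and with $D(\alpha,\beta)$ the set of conditions that decide $\dot f_\alpha(m)$. This $D$ has empty support because $m$ is standard. We may thus assume, in addition to \eqref{Eq.edges}, that $p_0$ forces $\dot f_{\gamma_0}(m)=c$ for some $c<\omega$.

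By Lemma~\ref{L.unroll} and Lemma~\ref{L.amalgam}, the conditions
\[
p_0[0,1],\quad p_1[1,2],\quad\dots,\quad p_{n-1}[n-1,n],\quad p_0[n,n+1]
\]
have a common extension. By \eqref{Eq.edges} it forces $\dot R(\dot f_{\gamma_a}(m),\dot f_{\gamma_{a+1}}(m))$ for all $a<n$. Since it extends the first and the last of the listed conditions, it also forces $\dot f_{\gamma_0}(m)=c=\dot f_{\gamma_n}(m)$. So $\fB$ satisfies that some extension of $p^*$ forces $\dot R$ to have an $n$-cycle. Since $\fB\equiv\fA$, this contradicts the choice of $p^*$.
\end{proof}

\section{Proofs of Theorem~\ref{T.A}, Theorem~\ref{T.B}, and the corollaries}\label{S.proofs}

\begin{proof}[Proof of Theorem~\ref{T.B}]
Combine Proposition~\ref{P.universal} and Proposition~\ref{P.chains}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.A}]
Let $\kappa:=\beth_{\omega_1}$ and $\lambda:=\kappa^+$. If $2^\kappa>\lambda$, first add a Cohen subset of $\lambda$. This adds no $\kappa$-sequences, so it changes neither the value of $\beth_{\omega_1}$ nor the countable structures, and it forces $\lambda^{<\lambda}=\lambda$. Let $\bbS_n$ be this preliminary forcing, if it is needed, followed by the forcing of Theorem~\ref{T.B}.

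Theorem~\ref{T.B}\,\eqref{B.1} shows that \eqref{A.1} implies \eqref{A.2}. An ultrapower of $M$ on $\omega$ has cardinality at most $\fc$, so \eqref{A.2} implies \eqref{A.3}.

Suppose that $\varphi(\bar x,\bar y)$ witnesses $\SOP_n$ for the theory of $M$, and work in the extension. The relation that $\varphi$ defines on the countable set $M^{|\bar x|}$ has no $n$-cycle. Since $\kappa<\fc$, Lemma~\ref{L.basic}\,\eqref{basic.2} provides an ultrapower $\prod_\cU M$ in which $\varphi$ has a chain of length $\kappa$. A Fr\'echet embedding of this ultrapower would send the chain to a sequence of the kind excluded by Theorem~\ref{T.B}\,\eqref{B.2}. Thus $\bbS_n$ forces the negation of the statement in \eqref{A.3}.
\end{proof}

For both corollaries we use the model of Theorem~\ref{T.B} with $n=3$. The theory of the random graph $G$ is simple, and therefore $\NSOP_3$ (\cite[\S2]{Sh96}).

\begin{proof}[Proof of Corollary~\ref{C.C}]
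Every graph of cardinality $\fc$ is an induced subgraph of a model of $\Th(G)$ of the same cardinality. A Fr\'echet embedding of this model preserves adjacency, non-adjacency, and inequality on almost all coordinates. This proves the first assertion.

For the second, consider the graph on $\bbZ/3\times\kappa$ in which $(i,\alpha)$ is adjacent to $(i+1,\beta)$ if and only if $\alpha<\beta$, and there are no other edges. A triangle would give ordinals $\alpha<\beta<\gamma<\alpha$, so there is none.

Suppose that $H$ is a countable triangle-free graph. Define a relation $R$ on $H^{\bbZ/3}$ by letting $R(\bar a,\bar b)$ hold if $a_i$ is adjacent to $b_{i+1}$ for all $i$. If $\bar a,\bar b,\bar c$ were a $3$-cycle for $R$, then $a_0,b_1,c_2$ would be a triangle in $H$. So $R$ has no $3$-cycle. A homomorphism from our graph into $\prod_{\Fin}H$ would send the triples $((0,\alpha),(1,\alpha),(2,\alpha))$, for $\alpha<\kappa$, to a sequence excluded by Theorem~\ref{T.B}\,\eqref{B.2}.
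\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.D}]
View a set $A\subseteq\bbR^2$ as a bipartite graph on two copies of $\bbR$. By the previous proof there are maps $e$ and $e'$ from $\bbR$ into $G^\omega$ such that $(v,w)\in A$ if and only if $e(v)(j)$ is adjacent to $e'(w)(j)$ for all but finitely many $j$. For each $j$, the set of pairs $(v,w)$ for which this adjacency holds is a countable union of rectangles. Therefore $A$ belongs to the $\sigma$-algebra generated by rectangles.

The relation $<$ on $\omega$ has no $3$-cycle, so $(\omega^\omega,<^*)$ has no chain of length $\kappa<\fc$. Finally, for $X\subseteq\omega$ let $f_X(j):=\sum_{i\in X\cap j}2^i$. If $X\setminus Y$ is finite and $Y\setminus X$ is infinite, then $f_X<^*f_Y$. Hence $\cP(\omega)/\Fin$ has no strictly increasing chain of length $\kappa$ either.
\end{proof}

\section{Concluding remarks and questions}\label{S.concluding}

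The proofs also work for $n=2$. A theory in which every formula with an infinite chain has a $2$-cycle is the same thing as a stable theory, so one obtains an extension in which the test problem characterizes stability. If $\bM$ is taken to be the disjoint union of all countable structures, then \S\ref{S.iteration} gives an extension in which CH fails and the answer is positive for every structure from the ground model.

Theorem~\ref{T.A} can be restated in terms of a quasi-order. For countable structures $M$ and $M'$, write $M\trianglelefteq M'$ if every forcing notion that forces a positive answer to the test problem for $M'$ also forces it for $M$. This quasi-order does not depend on $n$, and Theorem~\ref{T.A} implies that for every $n\geq3$ the structures with $\NSOP_n$ theory form an initial segment. Since the hierarchy is strict (\cite[\S2]{Sh96}), there are infinitely many equivalence classes. For instance, the generic triangle-free graph has $\SOP_3$ and is $\NSOP_4$, so the answer for it is negative after forcing with $\bbS_3$ and positive after forcing with $\bbS_4$.

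Theorem~\ref{T.B} has two limitations. Its first part applies to the structures $M$ of the ground model, although $N$ is arbitrary. This is all that Theorem~\ref{T.A} requires, but it does not cover the new theories that the forcing adds. Also, the use of Morley's theorem makes the continuum large. By Lemma~\ref{L.basic}\,\eqref{basic.1}, the least value that one could hope for is $\aleph_2$.

\begin{quest}
Is it consistent with $\fc=\aleph_2$ that, for every countable structure $M$, all ultrapowers of $M$ on $\omega$ have Fr\'echet embeddings into $\prod_{\Fin}M$ if and only if the theory of $M$ is $\NSOP_n$?
\end{quest}

A relation with no cycles of any length extends to a linear order. Counting on long chains, as we did, therefore cannot distinguish such a relation from a partial order, and the following would require a different obstruction.

\begin{quest}
Is there a forcing notion for which the analog of Theorem~\ref{T.A} holds with the strict order property in place of $\SOP_n$?
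\end{quest}

\begin{thebibliography}{99}

\bibitem{BFZ} J. Baumgartner, R. Frankiewicz, and P. Zbierski, \emph{Embedding of Boolean algebras in $P(\omega)/\mathrm{fin}$}, Fund. Math. \textbf{136} (1990), 187--192.

\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model theory}, third ed., North-Holland, Amsterdam, 1990.

\bibitem{DFV} B. De Bondt, I. Farah, and A. Vignati, \emph{Saturation of reduced products}, arXiv:2401.12539.

\bibitem{DS} M. D\v{z}amonja and S. Shelah, \emph{On $\triangleleft^*$-maximality}, Ann. Pure Appl. Logic \textbf{125} (2004), 119--158.

\bibitem{Fa} I. Farah, \emph{Embedding partially ordered sets into ${}^\omega\omega$}, Fund. Math. \textbf{151} (1996), 53--95.

\bibitem{FS} I. Farah and S. Shelah, \emph{Between reduced powers and ultrapowers, II}, Trans. Amer. Math. Soc. \textbf{375} (2022), 9007--9034.

\bibitem{Je} T. Jech, \emph{The axiom of choice}, North-Holland, Amsterdam, 1973.

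\bibitem{Ku68} K. Kunen, \emph{Inaccessibility properties of cardinals}, Ph.D. thesis, Stanford University, 1968.

\bibitem{Ku} K. Kunen, \emph{Set theory}, College Publications, London, 2011.

\bibitem{La} R. Laver, \emph{Linear orders in $(\omega)^\omega$ under eventual dominance}, Logic Colloquium '78, North-Holland, Amsterdam, 1979, pp.~299--302.

\bibitem{MS} M. Malliaris and S. Shelah, \emph{Model-theoretic applications of cofinality spectrum problems}, Israel J. Math. \textbf{220} (2017), 947--1014.

\bibitem{Mo} M. Morley, \emph{Omitting classes of elements}, The theory of models, North-Holland, Amsterdam, 1965, pp.~265--273.

\bibitem{Sh80} S. Shelah, \emph{Simple unstable theories}, Ann. Math. Logic \textbf{19} (1980), 177--203.

\bibitem{Sh96} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic \textbf{80} (1996), 229--255.

\bibitem{Sh1064} S. Shelah, \emph{Atomic saturation of reduced powers}, Math. Log. Q. \textbf{67} (2021), 18--42.

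\bibitem{Sh21} S. Shelah, \emph{Divide and conquer: dividing lines and universality}, Theoria \textbf{87} (2021), 259--348.

\bibitem{SU} S. Shelah and A. Usvyatsov, \emph{More on $\mathrm{SOP}_1$ and $\mathrm{SOP}_2$}, Ann. Pure Appl. Logic \textbf{155} (2008), 16--31.

\end{thebibliography}

\end{document}
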